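# A short proof of the mean-oscillation characterisation of Sobolev spaces on metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen and Korte characterised the Hajłasz–Sobolev space of a complete doubling Poincaré space by a weak-type norm of mean oscillations, and proved an accompanying limit relation. We derive both statements from one inequality between two maximal functions at a fixed oscillation level. The proof is a short absorption argument. It also shows that finiteness of the lower limit alone implies Sobolev regularity. A variant of the argument needs neither completeness nor the Keith–Zhong theorem.

## 1. Introduction

Let $(X,\rho)$ be a metric space with a Borel measure $\mu$ that is doubling on open balls:
$$0<\mu(B(x,2r))\le c_\mu\,\mu(B(x,r))<\infty .$$
Functions are real or complex valued, and $L^1_{\rm loc}$ means integrable on every ball. Write $\langle f\rangle_B$ for the $\mu$-average of $f$ over $B$. Fix $1<p<\infty$ and put
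$$m_f(x,r)=\big\langle|f-\langle f\rangle_{B(x,r)}|\big\rangle_{B(x,r)},\qquad d\nu_p=\frac{d\mu(x)\,dr}{r^{p+1}},\qquad \Phi_f(\kappa)=\kappa^p\,\nu_p(\{m_f>\kappa\}).$$

A measurable $h\ge0$ is a *Hajłasz gradient* of $f$ if $|f(x)-f(y)|\le\rho(x,y)(h(x)+h(y))$ for almost all $x,y$. The seminorm $\|f\|_{\dot M^{1,p}}$ is the infimum of $\|h\|_p$ over all such $h$ [Ha].

Let $\operatorname{Lip}u(x)=\limsup_{y\to x}|u(y)-u(x)|/\rho(x,y)$, with value $0$ at isolated points. The $(1,q)$-Poincaré inequality says that, for all Lipschitz $u$, all $x\in X$ and all $r>0$,
$$m_u(x,r)\le c_P\,r\,\big\langle(\operatorname{Lip}u)^q\big\rangle_{B(x,\lambda r)}^{1/q}.\tag{$P_q$}$$
The version assumed in [HyK] has the smaller function $\operatorname{lip}u$ on the right, so it implies ours. Implied constants depend only on $p,c_\mu,c_P,\lambda$.

**Theorem 1.** *Assume $(P_p)$. For every $f\in L^1_{\rm loc}$,*
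$$\|f\|_{\dot M^{1,p}}^p\ \sim\ \sup_{\kappa>0}\Phi_f(\kappa)\ \sim\ \liminf_{\kappa\to0}\Phi_f(\kappa).$$
*In particular, if one of the three quantities is finite, then all three are.*

### Previous results

Frank [F1] proved the first equivalence in $\mathbb R^d$, and computed $\lim_{\kappa\to0}\Phi_f(\kappa)$ for Sobolev functions. The main theorem of Hytönen and Korte [HyK] is Theorem 1 for complete $X$, with the lower limit treated only for $f$ already known to lie in $\dot M^{1,p}$.

The first equivalence was extended to a family of weak-type norms by Dai et al. [D+] for Lipschitz functions, and by Hytönen, Yang, Yuan and Zhao [HYYZ] for general functions. Dai, Hytönen, Yang, Yuan and Zhao [DHYYZ] proved lower-limit criteria on complete Poincaré spaces for functionals built from the differences $|f(x)-f(y)|$, using curves and adaptive dyadic refinement.

For $\Phi_f$ itself, Frank [F2] recently showed that in $\mathbb R^d$ a finite lower limit implies Sobolev regularity, answering a question of Brezis. His proof rests on an infinite convolution. It also covers $p=1$, which we do not treat.

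### What is new

Given $f$ and $\kappa>0$, call a radius $r$ *active at $x$* if $m_f(x,r)>\kappa$. With $\sup\emptyset=0$, define
$$G_\kappa(x)=\sup_{r\text{ active at }x}\frac{\kappa}{r},\qquad H_\kappa(x)=\sup_{r\text{ active at }x}\frac{m_f(x,r)}{r}.$$
The function $G_\kappa$ records only which radii are active, so it is controlled by $\Phi_f$. The function $H_\kappa$ also records the size of the oscillation, and it recovers the Sobolev seminorm as $\kappa\to0$. Clearly $G_\kappa\le H_\kappa$. The point of this paper is that the Poincaré inequality reverses this in $L^p$ when $f$ is bounded. This gives an estimate at every fixed level.

**Theorem 2.** *Assume $(P_p)$. For every $f\in L^1_{\rm loc}$ and every $\kappa>0$,*
$$\|H_\kappa\|_p^p\lesssim\Phi_f\big(\kappa/(4c_\mu)\big).$$

Theorem 1 follows by monotone convergence. For comparison, the hard direction in [HyK] consists of:

1. a "macroscopic" Poincaré inequality, obtained by smoothing at a fixed scale;
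2. the almost everywhere bound $\operatorname{lip}f\lesssim\liminf_{r\to0}m_f(\cdot,r)/r$ for Lipschitz $f$;
3. a uniform weak-type bound for mollifications, proved by interpolation;
4. a weak compactness argument that produces a gradient;
5. a separate density and perturbation argument for the lower limit.

We keep the smoothing idea of step 1, with a direct proof (Lemma 5). Steps 2–5 are replaced by Section 3. To our knowledge, Theorem 2 is new, as is the sufficiency of $\liminf_{\kappa\to0}\Phi_f(\kappa)<\infty$ on general Poincaré spaces.

### Results used without proof

Let $M$ be the centred Hardy–Littlewood maximal operator, and let $M_qg=(M|g|^q)^{1/q}$. We use the following textbook facts [He]:

- $M$ is of weak type $(1,1)$ and is bounded on $L^p$.
- Lebesgue's differentiation theorem holds.
- A real $L$-Lipschitz function on a subset of $X$ has an $L$-Lipschitz extension to $X$ (McShane). This is used only in Section 4.

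Like [HyK], Section 3 also uses the theorem of Keith and Zhong [KZ, Theorem 1.0.1]: *if $X$ is complete and doubling and satisfies $(P_p)$ with $p>1$, then it satisfies $(P_q)$ for some $1\le q<p$, quantitatively.*

Sections 2 and 3 thus give a complete proof of the theorem of [HyK]. Section 4 is an independent replacement for the one step that uses [KZ], and it removes the completeness assumption.

## 2. Three elementary lemmas

This section uses only doubling. For every constant $a$,
$$m_f(x,r)\le2\langle|f-a|\rangle_{B(x,r)}.\tag{1}$$
If $B'\subset B(x,r)$ is a ball of radius at least $r/2$, then
$$\big\langle|f-\langle f\rangle_{B(x,r)}|\big\rangle_{B'}\lesssim m_f(x,r).\tag{2}$$

Define the sharp maximal functions
$$f^\#(x)=\sup_{r>0}\frac{m_f(x,r)}r,\qquad f_t^\#(x)=\sup_{r\ge t}\frac{m_f(x,r)}r .$$
Then $H_\kappa\uparrow f^\#$ as $\kappa\downarrow0$. The function $m_f$ is jointly measurable and left-continuous in $r$. Hence all our suprema can be taken over countable sets of radii and are measurable.

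The first lemma is well known; see [HaK].

**Lemma 3.** *Let $f\in L^1_{\rm loc}$.*

*(a) If $h$ is a Hajłasz gradient of $f$, then $f^\#\le4Mh$.*

*(b) If $0<t\le2\rho(x,y)$, then $|\langle f\rangle_{B(x,t)}-\langle f\rangle_{B(y,t)}|\lesssim\rho(x,y)\big(f_t^\#(x)+f_t^\#(y)\big)$.*

*(c) $\|f\|_{\dot M^{1,p}}\sim\|f^\#\|_p$.*

*Proof.* (a) Average the inequality $|f(y)-f(z)|\le2r(h(y)+h(z))$ over $y,z\in B(x,r)$.

(b) Choose an integer $k\ge0$ with $R=2^kt\in(\rho(x,y),2\rho(x,y)]$. Apply (2) to each consecutive pair in the chain
$$B(x,t)\subset B(x,2t)\subset\dots\subset B(x,2R)\supset B(y,R)\supset\dots\supset B(y,t),$$
and sum the two geometric series.

(c) Part (a) gives "$\gtrsim$". Letting $t\to0$ in (b) at Lebesgue points shows that $Cf^\#$ is a Hajłasz gradient of $f$, which gives "$\lesssim$". ∎

**Lemma 4.** *For $f\in L^1_{\rm loc}$ and $\kappa>0$,*
$$p\,\Phi_f(\kappa)\le\|G_\kappa\|_p^p\lesssim\Phi_f\big(\kappa/(2c_\mu)\big).$$

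*Proof.* Every radius active at $x$ is at least $\kappa/G_\kappa(x)$. Hence, as in [F1],
$$p\kappa^p\int_0^\infty 1_{\{m_f(x,r)>\kappa\}}\frac{dr}{r^{p+1}}\le G_\kappa(x)^p.$$
Conversely, suppose $r$ is active at $x$. By (1) and doubling, $m_f(x,t)>\kappa/(2c_\mu)$ for all $t\in[r,2r]$. Therefore
$$\Big(\frac\kappa r\Big)^p\lesssim\kappa^p\int_r^{2r}\frac{dt}{t^{p+1}}\le\kappa^p\int_0^\infty1_{\{m_f(x,t)>\kappa/(2c_\mu)\}}\frac{dt}{t^{p+1}}.$$
Take the supremum over active $r$, and integrate both estimates in $x$. ∎

**Lemma 5.** *Let $f$ be bounded and measurable, and let $t>0$. There is a Lipschitz function $u$ such that, whenever $\rho(x,y)\le t/2$,*
$$|u(y)-\langle f\rangle_{B(x,t)}|\lesssim m_f(x,t),\qquad |u(y)-u(x)|\lesssim\frac{\rho(x,y)}t\,m_f(x,t).\tag{3}$$
*Moreover,*
$$\operatorname{Lip}u\lesssim\frac{m_f(\cdot,t)}t,\qquad f_t^\#\lesssim u^\#+M\Big(\frac{m_f(\cdot,t)}t\Big).\tag{4}$$

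*Proof.* Put
$$k_y=\big(t/2-\rho(y,\cdot)\big)_+,\qquad u(y)=\frac{\int k_yf\,d\mu}{\int k_y\,d\mu}.$$
Let $\rho(x,y)\le t/2$ and $B=B(x,t)$. Then
$$0\le k_y\le t1_B,\qquad |k_y-k_x|\le\rho(x,y)1_B,\qquad \int k_y\,d\mu\ge\frac t4\,\mu(B(y,t/4))\gtrsim t\mu(B).$$
This gives the first bound in (3). The second follows from the first, taken with $y=x$, and the identity
$$\big(u(y)-u(x)\big)\int k_y\,d\mu=\int(k_y-k_x)\big(f-u(x)\big)\,d\mu .$$
Since $u$ and $m_f$ are bounded, (3) shows that $u$ is Lipschitz on $X$. It also gives the first bound in (4).

By (2) and (3), $\langle|f-u|\rangle_{B(x,t/2)}\lesssim m_f(x,t)$. Let $r\ge t$. For $y\in B(z,r)$ and $x\in B(y,t/2)$ we have $x\in B(z,2r)$ and $\mu(B(x,t/2))\sim\mu(B(y,t/2))$. Fubini's theorem therefore gives
$$\int_{B(z,r)}|f-u|\,d\mu\lesssim\int_{B(z,2r)}\langle|f-u|\rangle_{B(x,t/2)}\,d\mu(x)\lesssim\int_{B(z,2r)}m_f(x,t)\,d\mu(x).$$
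Consequently
$$m_f(z,r)\le m_u(z,r)+2\langle|f-u|\rangle_{B(z,r)}\lesssim r\,u^\#(z)+M\big(m_f(\cdot,t)\big)(z).$$
Dividing by $r\ge t$ gives the second bound in (4). ∎

## 3. Proof of the theorems

**Proposition 6.** *Assume $(P_p)$. If $f$ is bounded and measurable and $\kappa>0$, then $\|H_\kappa\|_p\lesssim\|G_\kappa\|_p$.*

*Proof.* Write $G=G_\kappa$ and $H=H_\kappa$. We may assume $G\in L^p$. Since $H\le2\|f\|_\infty G/\kappa$, we then have $H\in L^p$.

*Step 1: match the scale to the height.* Given $s>0$, put
$$t=\kappa/s,\qquad w=H1_{\{G\ge s\}}.$$
We claim that
$$\frac{m_f(\cdot,t)}t\le s+w,\qquad H\le w+f_t^\#.\tag{5}$$
If $t$ is not active at $x$, then $m_f(x,t)/t\le s$. If it is active, then $G(x)\ge s$ and $m_f(x,t)/t\le H(x)=w(x)$. This proves the first inequality.

For the second, if $G(x)\ge s$ then $H(x)=w(x)$. If $G(x)<s$, then every radius active at $x$ exceeds $t$, so $H(x)\le f_t^\#(x)$.

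Let $u$ be given by Lemma 5 at the scale $t$. Since $w\le Mw$ almost everywhere, (4) and (5) yield
$$\operatorname{Lip}u\lesssim s+w,\qquad H\lesssim s+Mw+u^\#\quad\text{a.e.}\tag{6}$$

*Step 2: absorb.* Here we assume that $X$ is complete; Section 4 gives this step in general. By [KZ], $(P_q)$ holds for some $1\le q<p$. Thus
$$u^\#\lesssim M_q(\operatorname{Lip}u)\lesssim s+M_qw,$$
and (6) gives $H\le C(s+M_qw)$ almost everywhere. By the weak type $(1,1)$ of $M$,
$$\mu(\{H>2Cs\})\le\mu(\{M(w^q)>s^q\})\lesssim s^{-q}\int_{\{G\ge s\}}H^q\,d\mu .$$
Multiply by $s^{p-1}$, integrate over $s>0$, and use Hölder's inequality:
$$\|H\|_p^p\lesssim\int H^qG^{p-q}\,d\mu\le\|H\|_p^q\,\|G\|_p^{p-q}.$$
Since $\|H\|_p<\infty$, the proposition follows. ∎

**Proof of Theorem 2.** We remove the boundedness assumption by truncation, as in [F2]. Let $T_n$ be the nearest-point projection onto $\{|z|\le n\}$, and let $f_n=T_n\circ f$. Since $T_n$ is $1$-Lipschitz, (1) gives $m_{f_n}\le2m_f$. Proposition 6 and Lemma 4, applied to $f_n$, give
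$$\|H_\kappa[f_n]\|_p^p\lesssim\Phi_{f_n}\big(\kappa/(2c_\mu)\big)\le2^p\,\Phi_f\big(\kappa/(4c_\mu)\big).$$
By dominated convergence, $m_{f_n}\to m_f$ pointwise. A radius active for $f$ at $x$ is therefore active for $f_n$ at $x$ for all large $n$, and $H_\kappa[f]\le\liminf_nH_\kappa[f_n]$. Fatou's lemma finishes the proof. ∎

**Proof of Theorem 1.** We have $G_\kappa\le H_\kappa\uparrow f^\#$ as $\kappa\downarrow0$. Lemma 4, monotone convergence and Theorem 2 give
$$p\sup_{\kappa>0}\Phi_f(\kappa)\le\|f^\#\|_p^p=\lim_{\kappa\to0}\|H_\kappa\|_p^p\lesssim\liminf_{\kappa\to0}\Phi_f(\kappa)\le\sup_{\kappa>0}\Phi_f(\kappa).$$
By Lemma 3(c), $\|f^\#\|_p\sim\|f\|_{\dot M^{1,p}}$. ∎

**Remark.** The proof explains why the supremum and the lower limit are comparable: $\Phi_f$ is almost decreasing, that is,
$$\Phi_f(\kappa')\lesssim\Phi_f(\kappa)\qquad\text{for all }0<\kappa\le\kappa'.$$
This is trivial if $\kappa'\le4c_\mu\kappa$. Otherwise, $p\Phi_f(\kappa')\le\|H_{\kappa'}\|_p^p\le\|H_{4c_\mu\kappa}\|_p^p\lesssim\Phi_f(\kappa)$.

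## 4. Step 2 without completeness or the Keith–Zhong theorem

We now finish the proof of Proposition 6 from $(P_p)$ alone. We borrow from [KZ] the device of averaging Lipschitz truncations (see also [KLVZ]), but use no result of those papers. Keep the notation of Step 1.

**Truncations.** A radius $r\ge t$ is either active at $x$ or satisfies $m_f(x,r)\le\kappa\le sr$. Hence $f_t^\#\le s+H$. It follows that
$$|u(x)-u(y)|\lesssim\rho(x,y)\big(s+H(x)+H(y)\big)\qquad(x,y\in X).\tag{7}$$
Indeed, for $\rho(x,y)\le t/2$ use the second bound in (3). Otherwise use Lemma 3(b), together with the first bound in (3) at each of the two points.

For $j\ge1$ let $U_j=\{H>2^js\}$. By (7), $u$ is $C2^js$-Lipschitz on $X\setminus U_j$. McShane's extension, applied to real and imaginary parts, gives a $C'2^js$-Lipschitz function $u_j$ on $X$ that equals $u$ off $U_j$. If $U_j=X$, take $u_j=0$. We claim that
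$$(u-u_j)^\#\lesssim M(H1_{U_j}),\qquad \operatorname{Lip}u_j\lesssim s+2^js\big(1_{U_j}+1_{\{G\ge s\}}\big)\quad\text{a.e.}\tag{8}$$

For the first bound, note that $u-u_j$ vanishes off $U_j$. If $x$ or $y$ lies in $U_j$, then (7) gives
$$|(u-u_j)(x)-(u-u_j)(y)|\lesssim\rho(x,y)\max\{H(x),H(y)\},$$
and the maximum is attained at a point of $U_j$. So $CH1_{U_j}$ is a Hajłasz gradient of $u-u_j$, and Lemma 3(a) applies.

The second bound is clear on $U_j\cup\{G\ge s\}$. Almost every other point $x$ is a density point of $X\setminus U_j$. Fix such an $x$ and $\varepsilon\in(0,1)$. By doubling, the ball $B(y,\varepsilon\rho(x,y))$ meets $X\setminus U_j$ whenever $y\ne x$ is close enough to $x$. For these $y$ we get $|(u-u_j)(y)|\le L\varepsilon\rho(x,y)$, where $L<\infty$ is the Lipschitz constant of $u-u_j$. Thus $\operatorname{Lip}(u-u_j)(x)=0$. Since $w(x)=0$, (6) gives $\operatorname{Lip}u_j(x)\le\operatorname{Lip}u(x)\lesssim s$. This proves (8).

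**Averaging.** Let $N\ge1$ be an integer. All constants below are independent of $N$ and $s$. Put
$$v=\frac1N\sum_{j=N+1}^{2N}u_j,\qquad b=4^N1_{\{G\ge s\}}+\frac1N\sum_{j=N+1}^{2N}2^j1_{U_j}.$$
By (8) and subadditivity, $(u-v)^\#\lesssim M(H1_{U_N})$ and $\operatorname{Lip}v\lesssim s+sb$ almost everywhere. By $(P_p)$, the latter gives $v^\#\lesssim s+sM_pb$. Also $w\le sb+H1_{U_N}$. Inserting these bounds and $u^\#\le v^\#+(u-v)^\#$ into (6), we obtain
$$H\le C\big(s+sM_pb+M(H1_{U_N})\big)\quad\text{a.e.}$$

A sum of distinct powers of $2$ is at most twice its largest term, so $\big(\sum_j2^j1_{U_j}\big)^p\le2^p\sum_j2^{jp}1_{U_j}$. The weak type $(1,1)$ of $M$ now gives
$$
\begin{aligned}
\mu(\{H>3Cs\})&\lesssim\int b^p\,d\mu+\frac1s\int_{U_N}H\,d\mu\\
&\lesssim4^{Np}\mu(\{G\ge s\})+\frac1{N^p}\sum_{j=N+1}^{2N}2^{jp}\mu(\{H>2^js\})+\frac1s\int_{\{H>2^Ns\}}H\,d\mu .
\end{aligned}
$$
Multiply by $s^{p-1}$ and integrate over $s>0$. Each of the $N$ terms in the sum contributes $\|H\|_p^p/p$, so
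$$\|H\|_p^p\le C_1\,4^{Np}\,\|G\|_p^p+C_1\big(N^{1-p}+2^{-N(p-1)}\big)\|H\|_p^p .$$
Since $p>1$, we can fix $N$, depending only on $p$ and $C_1$, so that the last coefficient is at most $1/2$. As $\|H\|_p<\infty$, we conclude that $\|H\|_p\lesssim\|G\|_p$.

This proves Proposition 6, and hence Theorems 1 and 2, in the stated generality. ∎

## References

[D+] F. Dai et al., *Characterizations and their applications of Sobolev seminorms via lifted sharp maximal functions on complete Poincaré spaces*, Adv. Math. 502 (2026), Paper No. 111153.

[DHYYZ] F. Dai, T. Hytönen, D. Yang, W. Yuan, Y. Zhao, *Sharp nonlocal Poincaré inequalities and liminf lower bounds for Sobolev and BV energies on metric measure spaces*, arXiv:2610.40743.

[F1] R. L. Frank, *A characterization of $\dot W^{1,p}(\mathbb R^d)$*, arXiv:2203.01001.

[F2] R. L. Frank, *Another characterization of $\dot W^{1,p}(\mathbb R^d)$*, arXiv:2610.03426.

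[Ha] P. Hajłasz, *Sobolev spaces on an arbitrary metric space*, Potential Anal. 5 (1996), 403–415.

[HaK] P. Hajłasz, J. Kinnunen, *Hölder quasicontinuity of Sobolev functions on metric spaces*, Rev. Mat. Iberoam. 14 (1998), 601–622.

[He] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.

[HyK] T. Hytönen, R. Korte, *Characterisations of Sobolev spaces and constant functions over metric spaces*, arXiv:2508.07801.

[HYYZ] T. Hytönen, D. Yang, W. Yuan, Y. Zhao, *Weak-type characterizations of Sobolev and bounded variation spaces on metric measure spaces*, arXiv:2608.24106.

[KLVZ] J. Kinnunen, J. Lehrbäck, A. V. Vähäkangas, X. Zhong, *Maximal function estimates and self-improvement results for Poincaré inequalities*, arXiv:1705.05072.

[KZ] S. Keith, X. Zhong, *The Poincaré inequality is an open ended condition*, Ann. of Math. 167 (2008), 575–599.
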